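\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}

\def\AAA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\k{\mathbf{k}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\Ac{\mathcal{A}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Sen{\mathfrak{S}}
\def\zen{\mathfrak{z}}
\def\BM{\mathrm{BM}}
\def\SES{\mathrm{SES}}
\def\Sym{\operatorname{Sym}}
\def\RHom{\operatorname{RHom}}
\def\rk{\operatorname{rk}}
\def\ch{\operatorname{ch}}
\def\lra{\longrightarrow}
\def\wt{\widetilde}
\def\dq{/\!/}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{Defi}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

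\title[The PBW theorem for the COHA of a surface]
{The PBW theorem for the cohomological Hall algebra of a surface
and sheaves supported on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Poincar\'e--Birkhoff--Witt theorem of Kapranov and
Vasserot for $R(S)$, the cohomological Hall algebra of $0$-dimensional sheaves on
an arbitrary smooth quasi-projective complex surface $S$. The theorem can be tested
on sheaves supported along a smooth curve, where it follows from the Jordan normal
form. The proof needs no Donaldson--Thomas theory, no purity and no factorization
algebras. We deduce that $R(S)$ is an enveloping algebra whenever the cohomology
class of the diagonal of $S$ vanishes, in particular for $S=\AAA^2$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

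\subsection{Motivation}
Let $S$ be a smooth quasi-projective surface over $\CC$ and let $M_n$ be the stack
of coherent sheaves of length $n$ on $S$. Extensions of sheaves define a product on
\[
R(S)=\bigoplus_{n\geq 0}H^\BM_\bullet(M_n).
\]
This cohomological Hall algebra (COHA), introduced by M.~Kapranov and
E.~Vasserot \cite{KV}, governs modifications of sheaves at points of $S$.
Its basic structure theorem is of Poincar\'e--Birkhoff--Witt (PBW) type.

The statement involves only finite length sheaves and their characteristic classes.
Yet the proofs that we know of all pass through the cohomological
Donaldson--Thomas theory of a quiver with potential. Our purpose is to prove the
theorem by linear algebra and the standard operations on constructible sheaves.

\subsection{Description of the results}
Sheaves of length $n$ concentrated at a single, variable, point of $S$ give
classes $\theta_{n,i}(\gamma)\in R(S)$ for $n\geq 1$, $i\geq 0$ and
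$\gamma\in H^\BM_\bullet(S)$. Let $\Theta(S)$ be the sum of copies of
$H^\BM_\bullet(S)$ labelled by the pairs $(n,i)$. The PBW theorem
\cite[thm.~7.1.6]{KV} says that the symmetrized product
\[
\sigma:\Sym(\Theta(S))\lra R(S)
\]
is an isomorphism of $\ZZ^2$-graded vector spaces. This is Theorem \ref{thm:PBW}
below. We prove it for every $S$, with the same generators and the same map
$\sigma$. The proof takes from \cite{KV} only the definition of $\sigma$,
including that of the product. It does not even use associativity.

The companion result \cite[thm.~6.1.4]{KV} says that $R(\AAA^2)$ is the enveloping
algebra of $\Theta(\AAA^2)$. There it is a step towards the PBW theorem. Here it
is a consequence, and it holds for any $S$ whose diagonal has zero class in
$H^4(S\times S)$, see Theorem \ref{thm:env}.

\subsection{Role of curves}
The map $\sigma$ comes from a morphism of constructible complexes on the symmetric
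powers $S^{(n)}$. So it has a version $\sigma_Y$ for sheaves supported,
set-theoretically, in a given subset $Y\subset S$. To prove the theorem it is enough
to treat small sets $Y$, and we are free to choose their dimension.

If $Y$ is a ball, we can separate points, but the size of the target is hard to
find: it is the equivariant homology of the commuting variety. If $Y$ is a point,
the size is easy to find, but there is no room to separate points. If $Y$ is a
holomorphic disc, we have both advantages.
\begin{itemize}[leftmargin=8mm]
\item[(a)] The coordinate normal to $Y$ acts nilpotently. Once its Jordan type is
fixed, the other coordinate ranges over a contractible open set in a vector space.
This shows that the target of $\sigma_Y$ is no bigger than the source.
\item[(b)] Points can be moved apart along $Y$, and for sheaves with disjoint
supports the Hall product is the direct sum. This shows that $\sigma_Y$ is
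injective.
\end{itemize}
These two observations prove the theorem. No nonsplit extension is ever computed.

\subsection{Relation to other work}
The proof in \cite{KV} starts with $\AAA^2$. The graded dimension of $R(\AAA^2)$ and
the nonvanishing of the generators are drawn from B.~Davison's results on purity
and BPS sheaves \cite{D1}, and are combined with the Milnor--Moore theorem. To
reach a general $S$, the COHA is then lifted to a factorization coalgebra in
$E_1$-algebras.

The closest earlier work, and the shortest proof known to us, is that of Davison
\cite[prop.~A.4]{D2} and of Davison, L.~Hennecart and S.~Schlegel Mejia
\cite[prop.~11.1]{DHS}. The idea of lifting $\sigma$ to complexes on $S^{(n)}$ comes
from there. They obtain an isomorphism of complexes of mixed Hodge modules, of which our
Theorem \ref{thm:sheaf} is the constructible counterpart. Their argument reduces
locally to $\AAA^2$, and then invokes the PBW theorem of Davison and S.~Meinhardt for quivers with
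potential \cite{DM}, together with the computation of BPS sheaves in \cite{D1}.
Our contribution is to replace all of this local input by \S\ref{sec:curves}.

Several of our tools are borrowed. The use of correspondences with $S^r$ follows
the treatment of the Hilbert--Chow morphism by M.~de Cataldo and L.~Migliorini
\cite{CM}. Subschemes supported on a curve were used by I.~Grojnowski \cite{Gr} and
H.~Nakajima \cite[ch.~9]{Na}, and restriction to seminilpotent loci is a method of
\cite{DHS} for studying BPS algebras. Sorting commuting pairs by Jordan type goes back
to W.~Feit and N.~Fine \cite{FF}; see \cite{SV} for such stratifications in COHAs.
Restriction to disjoint discs imitates the coproduct of \cite[\S 6.2]{KV}, and our
proof of injectivity is a geometric form of the usual argument for monomials in
primitive elements.

Finer results on the multiplication are not addressed here. They include a
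presentation of $R(S)$ when $S$ has pure cohomology \cite{MMSV}, and the fact that
the COHA of a line in $\AAA^2$ is a polynomial algebra \cite{He}. The latter paper
goes from the BPS description of the plane to the line, which is opposite to our
direction.

\subsection{Structure of the paper}
In \S\ref{sec:gen} we recall standard facts on Borel--Moore homology. In
\S\ref{sec:COHA} we state the theorems and lift $\sigma$ to $S^{(n)}$. The
computation along curves is in \S\ref{sec:curves}, and the proofs are completed in
\S\ref{sec:end}.


\section{Generalities on Borel--Moore homology}\label{sec:gen}

\subsection{Conventions}
Coefficients are taken in a field $\k$ of characteristic $0$, and sheaves of
$\k$-vector spaces are taken in the classical topology. For an Artin stack $X$ of finite type
over $\CC$, with dualizing complex $\omega_X$, we put
$H^\BM_d(X)=H^{-d}(X,\omega_X)$. For a quotient stack $F\dq G$ this is the
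equivariant Borel--Moore homology of $F$, shifted by $2\dim G$. In this form it also
makes sense for invariant subsets of $F$ which are locally closed in the classical
topology. Nilpotents in structure sheaves do not affect these groups, and we
identify stacks which have the same reduction.

We use proper pushforward, smooth pullback, cap product and exterior product with
their usual compatibilities, as well as the following facts, see \cite{BL},
\cite{KS}.
\begin{itemize}[leftmargin=14mm]
\item[(BM1)] If $Y\subset X$ is locally closed, then
$H^\BM_d(Y)=H^{-d}_Y(X,\omega_X)$. In particular, there is a cap product
$H^j_Y(X)\otimes H^\BM_d(X)\to H^\BM_{d-j}(Y)$.
\item[(BM2)] If $Y\subset X$ is closed, the long exact sequence gives
\[
\dim H^\BM_d(X)\leq\dim H^\BM_d(Y)+\dim H^\BM_d(X\setminus Y).
\]
\item[(BM3)] If $X$ is smooth of pure dimension $m$, the cap product with $[X]$
identifies $H^j(X)$ with $H^\BM_{2m-j}(X)$.
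\item[(BM4)] If $F$, $Q$ are quasi-projective varieties, $X=F\dq GL_n$ and
$\pi:X\to Q$ is a morphism, then $R\pi_*\omega_X$ is bounded below and has
constructible cohomology sheaves. Indeed, in any bounded range of degrees it can be
computed on an algebraic approximation of the Borel construction.
\end{itemize}

\begin{lem}\label{lem:costalk}
Let $\Kc$ be a bounded below complex with constructible cohomology sheaves on a
variety $Q$. If $i_x^!\Kc=0$ for each point $i_x:\{x\}\to Q$, then $\Kc=0$.
\end{lem}

\begin{proof}
Fix an integer $N$. Since $i_x^!$ is left exact, the complex
$i_x^!\tau_{\leq N}\Kc=i_x^!\tau_{>N}\Kc[-1]$ lies in degrees $>N$. So the Verdier
dual $\Lc$ of the bounded complex $\tau_{\leq N}\Kc$ has its stalks in degrees
$<-N$. By biduality, $\tau_{\leq N}\Kc=R\mathcal{H}om(\Lc,\omega_Q)$ lies in degrees
$>N-2\dim Q$. Now let $N\to\infty$.
\end{proof}

\subsection{Correspondences}\label{subsec:corr}
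Consider a Cartesian square
\[
\xymatrix{
\Gamma\ar[r]^v\ar[d]_u & M\ar[d]^\pi\\
T\ar[r]^\delta & Q
}
\]
where $\delta$ is a finite morphism of varieties and $M$ is a quotient stack. A
class $\xi\in H^\BM_d(\Gamma)$ is the same as a morphism
$\k_T[d]\to Ru_*\omega_\Gamma$. Applying $\delta_*$, and then the pushforward along
the finite map $v$, we get
\begin{equation}\label{eq:corr}
\delta_*\k_T[d]\lra\delta_*Ru_*\omega_\Gamma=R\pi_*v_*\omega_\Gamma
\lra R\pi_*\omega_M .
\end{equation}
Let $Z\subset Q$ be locally closed in the classical topology. Recall that
$R\Gamma_Z\circ Rf_*=R\Gamma_{f^{-1}(Z)}$ for any map $f$ to $Q$. So, by (BM1), the
effect of \eqref{eq:corr} on cohomology with supports in $Z$ is
\begin{equation}\label{eq:corr-Z}
H^j_{\delta^{-1}(Z)}(T)\lra H^\BM_{d-j}(\pi^{-1}(Z)),\qquad
\gamma\mapsto v_*(u^*\gamma\cap\xi).
\end{equation}

\subsection{Virtual pullback}\label{subsec:vir}
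Let $\Cc=\{\Cc^{-1}\to\Cc^0\to\Cc^1\}$ be a complex of vector bundles on a stack
$T$. The projection $\rho:\Cc^0\dq\Cc^{-1}\to T$ is smooth, and the second
differential gives a section $s$ of $\rho^*\Cc^1$. Let $q:\wt T\to T$ be the zero
locus of $s$, and let $e(s)$ be the Euler class with supports in $\wt T$, i.e., the
pullback by $s$ of the Thom class. The \emph{virtual pullback} is
\[
q^!:H^\BM_\bullet(T)\lra H^\BM_{\bullet+2\rk\Cc}(\wt T),\qquad
q^!\xi=e(s)\cap\rho^*\xi .
\]
The same construction applies over any $T'\to T$, by pulling back $\Cc$.

\begin{lem}\label{lem:vir}\hfill
\begin{itemize}[leftmargin=8mm]
\item[$\mathrm{(a)}$] The map $q^!$ commutes with cap product by classes in
$H^\bullet(T)$, with restriction to open substacks of $T$, and with pushforward
along proper representable maps $T'\to T$.
\item[$\mathrm{(b)}$] If $\Cc$ is acyclic, then $\wt T=T$ and $q^!$ is the identity.
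\end{itemize}
\end{lem}

\begin{proof}
Both $\rho^*$ and the cap product with $e(s)$ have the properties in (a), by base
change and the projection formula. In (b), the stack $\Cc^0\dq\Cc^{-1}$ is the total
space of $\Cc^1$ and $s$ is the tautological section. So $e(s)$ is the Thom class,
and the cap product with it is inverse to $\rho^*$.
\end{proof}


\section{The COHA of $0$-dimensional sheaves}\label{sec:COHA}

\subsection{The stacks $M_n$ and $P_n$}
Let $S$ be a smooth quasi-projective surface over $\CC$. The stack $M_n$ of sheaves
of length $n$ is the quotient by $GL_n$ of the quasi-projective scheme parametrizing
such sheaves $\Fc$ together with a basis of $H^0(\Fc)$. It carries the rank $n$
bundle $\Ec_n$ with fiber $H^0(\Fc)$. The support of $\Fc$, counted with
multiplicities, defines a morphism
\[
\pi:M_n\lra S^{(n)}=S^n/\Sen_n,
\]
see \cite[\S 4.3]{HL}. It is additive in short exact sequences. Let
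$\iota:P_n\hookrightarrow M_n$ be the closed substack of sheaves supported at one point,
and let $\varpi:P_n\to S$ send a sheaf to this point.

For $Y\subset S$ locally closed in the classical topology we put
\[
M_n(Y)=\pi^{-1}(Y^{(n)}),\qquad P_n(Y)=\varpi^{-1}(Y).
\]
Thus $M_n(Y)$ consists of sheaves \emph{on $S$} whose support is contained in $Y$
\emph{as a set}. We have the usual local descriptions.
\begin{itemize}[leftmargin=11mm]
\item[(L1)] If $Y_1,\dots,Y_r$ lie in pairwise disjoint open sets, the direct sum
identifies
\[
M_n(Y_1\sqcup\dots\sqcup Y_r)=
\bigsqcup_{n_1+\dots+n_r=n}M_{n_1}(Y_1)\times\dots\times M_{n_r}(Y_r).
\]
\item[(L2)] Let $V\subset S$ be a \emph{bidisc}, i.e., an open set with holomorphic
coordinates $(z_1,z_2)$ identifying it with a product of two round discs centered at $0$.
Then $M_n(V)$ is the quotient by $GL_n$ of the space of pairs $(A,B)$ of commuting
$n\times n$ matrices with joint spectrum in $V$. Here $A$, $B$ are the actions of
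$z_1$, $z_2$ on $H^0(\Fc)$. Conversely, a holomorphic function $f$ acts on $\CC^n$ by
the convergent series $f(A,B)$.
\end{itemize}
Separating the scalar parts of $A$ and $B$, we get
\begin{equation}\label{eq:P-local}
P_n(V)=V\times N_n,
\end{equation}
where $N_n$ is the stack of pairs of commuting nilpotent matrices. It is irreducible
of dimension $-1$ by \cite{Ba}, so $P_n$ has a fundamental class
$[P_n]\in H^\BM_2(P_n)$. We need \cite{Ba} only to name this class.

\subsection{The Hall product}
We recall the definition from \cite[\S 4]{KV}. Let $\SES$ be the stack of exact
sequences $0\to\Fc'\to\Gc\to\Fc''\to 0$ with $\Fc'$, $\Fc''$ of lengths $n'$, $n''$.
The outer terms and the middle term give maps
\[
M_{n'}\times M_{n''}\buildrel q\over\longleftarrow\SES
\buildrel p\over\lra M_{n'+n''},
\]
and $p$ is representable and proper. One represents the complex on
$M_{n'}\times M_{n''}$ with fibers $\RHom(\Fc'',\Fc')[1]$ by a three-term complex
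$\Cc$ of vector bundles, of rank $0$. Then $q$ is the map associated with $\Cc$ in
\S\ref{subsec:vir}, and the product on $R(S)$ is
\[
\alpha*\beta=p_*\,q^!(\alpha\times\beta).
\]
It respects the $\ZZ^2$-grading by length and homological degree. Iterated products
will be bracketed from the left.

\subsection{Statement of results}
Let $I$ be the set of pairs $a=(n,i)$ of integers with $n\geq 1$ and $i\geq 0$. For
such a pair and for $\gamma\in H^j(S)=H^\BM_{4-j}(S)$ we put
\[
\theta_a=\ch_i(\Ec_n)\cap[P_n]\in H^\BM_{2-2i}(P_n),\qquad
\theta_a(\gamma)=\iota_*(\varpi^*\gamma\cap\theta_a)\in H^\BM_{2-2i-j}(M_n).
\]
Let $\Theta'$ be the vector space with basis $(e_a)_{a\in I}$, where $e_{(n,i)}$ has
degree $(n,-2-2i)$, and let $\Theta(S)=H^\BM_\bullet(S)\otimes\Theta'$. Symmetric
algebras, commutators and enveloping algebras are understood with the Koszul sign
rule for the homological degree. We define $\sigma:\Sym(\Theta(S))\to R(S)$ by
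\begin{equation}\label{eq:sigma}
\sigma\bigl((\gamma_1\otimes e_{a_1})\cdots(\gamma_r\otimes e_{a_r})\bigr)=
\frac1{r!}\sum_{w\in\Sen_r}\pm\,
\theta_{a_{w(1)}}(\gamma_{w(1)})*\dots*\theta_{a_{w(r)}}(\gamma_{w(r)}),
\end{equation}
where $\pm$ is the Koszul sign.

\begin{thm}\label{thm:PBW}
For any smooth quasi-projective surface $S$, the map
$\sigma:\Sym(\Theta(S))\to R(S)$ is an isomorphism of $\ZZ^2$-graded vector spaces.
\end{thm}

In particular, $\sigma$ embeds $\Theta(S)$ into $R(S)$. The image is the subspace
denoted by $\Theta(S)$ in \cite[\S 7.1]{KV}, and we identify the two.

\begin{thm}\label{thm:env}
Assume that the class of the diagonal in $H^4(S\times S)$ is zero, e.g., that
$S=\AAA^2$. Then $\Theta(S)$ is closed under the commutator, and $R(S)$ is isomorphic,
as a graded algebra, to the enveloping algebra $U(\Theta(S))$.
\end{thm}

Both theorems are proved in \S\ref{sec:end}. In length $0$ there is nothing to prove,
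so from now on $n\geq 1$.

\subsection{Products of generators as correspondences}
Let $\ba=(a_1,\dots,a_r)$ be a word in the alphabet $I$, with $a_j=(n_j,i_j)$. We call
$n=\sum_j n_j$ its \emph{weight} and put $d(\ba)=\sum_j(2-2i_j)$. We apply
\S\ref{subsec:corr} to the square
\[
\vcenter{\xymatrix{
\Gamma_\ba\ar[r]^v\ar[d]_u & M_n\ar[d]^\pi\\
S^r\ar[r]^{\delta_\ba} & S^{(n)}
}}
\qquad\qquad
\delta_\ba(x_1,\dots,x_r)=\sum_j n_jx_j .
\]
So $\Gamma_\ba$ consists of tuples $(x_1,\dots,x_r;\Fc)$ with
$\pi(\Fc)=\sum_j n_jx_j$. Let $\Gamma_\ba^\circ\subset\Gamma_\ba$ be the open part
where the $x_j$ are distinct. By (L1), it is identified with the open part of
$P_{n_1}\times\dots\times P_{n_r}$ where the supports are distinct.

The next statement is all that we need to know about the Hall product.

\begin{prop}\label{prop:xi}
There is a class $\xi_\ba\in H^\BM_{d(\ba)}(\Gamma_\ba)$ such that:
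\begin{itemize}[leftmargin=8mm]
\item[$\mathrm{(a)}$] for all $\gamma_1,\dots,\gamma_r\in H^\bullet(S)$ we have
\[
\theta_{a_1}(\gamma_1)*\dots*\theta_{a_r}(\gamma_r)=
v_*\bigl(u^*(\gamma_1\times\dots\times\gamma_r)\cap\xi_\ba\bigr);
\]
\item[$\mathrm{(b)}$] on $\Gamma_\ba^\circ$, the class $\xi_\ba$ agrees with
$\theta_{a_1}\times\dots\times\theta_{a_r}$.
\end{itemize}
\end{prop}

\begin{proof}
For $r=1$ we have $\Gamma_\ba=P_n$ and we take $\xi_\ba=\theta_{a_1}$. For $r>1$, let
$\ba'=(a_1,\dots,a_{r-1})$ and $T=\Gamma_{\ba'}\times P_{n_r}$. The stack $T$ is finite
over $M_{n-n_r}\times M_{n_r}$. Let $q:\wt T\to T$ be the base change of $\SES$. By
additivity of supports, we have a map
\[
g:\wt T\lra\Gamma_\ba,\qquad
(x_1,\dots,x_r;\ \Fc'\subset\Gc)\mapsto(x_1,\dots,x_r;\ \Gc).
\]
The composite $v\circ g$ is the finite map $\wt T\to\SES$ followed by $p$. Since $v$ is
finite, $g$ is representable and proper. We put
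\[
\xi_\ba=g_*\,q^!(\xi_{\ba'}\times\theta_{a_r}).
\]
Let $\gamma=\gamma_1\times\dots\times\gamma_r$, and use the same letter for its pullback
to $\wt T$. By induction and Lemma \ref{lem:vir}(a), the left hand side of (a) is
$(vg)_*\bigl(\gamma\cap q^!(\xi_{\ba'}\times\theta_{a_r})\bigr)$. So (a) follows from
the projection formula for $g$.

Over the open part of $T$ where the $x_j$ are distinct, the sheaves $\Fc'$ and $\Fc''$
have disjoint supports, so $\Cc$ is acyclic. There $q^!$ is the identity by Lemma
\ref{lem:vir}(b), and $g$ is the isomorphism onto $\Gamma^\circ_\ba$ given by the direct sum.
This proves (b).
\end{proof}

For $w\in\Sen_r$ let $\ba w=(a_{w(1)},\dots,a_{w(r)})$. Permuting the points identifies
$\Gamma_{\ba w}$ with $\Gamma_\ba$ over $M_n$. So we can form the average
\[
\zeta_\ba=\frac1{r!}\sum_{w\in\Sen_r}\xi_{\ba w}\ \in\ H^\BM_{d(\ba)}(\Gamma_\ba).
\]
By part (a), the class $v_*(u^*(\gamma_1\times\dots\times\gamma_r)\cap\zeta_\ba)$ is the
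symmetrized product \eqref{eq:sigma}. By part (b), and since the $\theta_a$ have even
degrees,
\begin{equation}\label{eq:zeta}
\zeta_\ba=\theta_{a_1}\times\dots\times\theta_{a_r}\quad\text{on }\Gamma_\ba^\circ .
\end{equation}

\subsection{The symmetrized product as a morphism of complexes}
Fix a total order on $I$, and let $\Lambda_n$ be the set of non-decreasing words of
weight $n$. For $\ba\in\Lambda_n$ with $r=r(\ba)$ letters, let $W_\ba\subset\Sen_r$ be
its stabilizer. This group acts on the constructible sheaf $\delta_{\ba*}\k_{S^r}$.
Restricting to invariants the morphisms \eqref{eq:corr} defined by the classes
$\zeta_\ba$, we get a morphism in the derived category of $S^{(n)}$
\[
\wt\sigma:\ \Ac_n=\bigoplus_{\ba\in\Lambda_n}
\bigl(\delta_{\ba*}\k_{S^r}\bigr)^{W_\ba}[d(\ba)]\ \lra\ R\pi_*\omega_{M_n}.
\]
We have $d(\ba)\leq 2n$, and each value of $d(\ba)$ occurs finitely many times. Thus
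$\Ac_n$ is bounded below with constructible cohomology sheaves, and cohomology with
supports commutes with the above direct sum.

Let $Y\subset S$ be locally closed. We have $\delta_\ba^{-1}(Y^{(n)})=Y^r$. By
\eqref{eq:corr-Z}, the map induced by $\wt\sigma$ on cohomology with supports in
$Y^{(n)}$ is
\begin{equation}\label{eq:sigma-Y}
\sigma_Y:\bigoplus_{\ba\in\Lambda_n}H^{d(\ba)-\bullet}_{Y^r}(S^r)^{W_\ba}
\lra H^\BM_\bullet(M_n(Y)),\qquad
(\gamma_\ba)\mapsto\sum_\ba v_*(u^*\gamma_\ba\cap\zeta_\ba).
\end{equation}
Take $Y=S$. In characteristic $0$, invariants of a finite group map isomorphically to
coinvariants. So the assignment
$\gamma_1\times\dots\times\gamma_r\mapsto\prod_j(\gamma_j\otimes e_{a_j})$ identifies the
source of $\sigma_S$ with the length $n$ part of $\Sym(\Theta(S))$, and $\sigma_S$ with
$\sigma$. Theorem \ref{thm:PBW} is therefore a consequence of the following.

\begin{thm}\label{thm:sheaf}
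The morphism $\wt\sigma:\Ac_n\to R\pi_*\omega_{M_n}$ is an isomorphism.
\end{thm}


\section{Sheaves supported on a curve}\label{sec:curves}

\subsection{Test curves}

\begin{Defi}
The \emph{axis} of a bidisc $V$ is the disc $D=\{z_2=0\}\subset V$. A \emph{test curve}
is the union of the axes of finitely many pairwise disjoint bidiscs in $S$.
\end{Defi}

Any finite subset of $S$ lies on a test curve. Distinct points $x_1,\dots,x_r$ of a test
curve $C$ are the centers of arbitrarily small disjoint bidiscs $V_j$ with axes
$D_j=V_j\cap C$. We call such $D_j$ \emph{small discs} around the $x_j$.
In this section we prove:

\begin{prop}\label{prop:curve}
For any test curve $C$, the map $\sigma_C$ is an isomorphism.
\end{prop}

Let $\ell$ be the number of components of $C$ and $\tau\in H^2_C(S)$ be the Thom class.
By the Thom isomorphism, $H^\bullet_{C^r}(S^r)$ is concentrated in degree $2r$ and
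consists of the classes $f\cdot\tau^{\times r}$, where $f:C^r\to\k$ is locally
constant. The class $\tau^{\times r}$ is $\Sen_r$-invariant. So an element of the source
of $\sigma_C$ is a finitely supported family $(f_\ba)_{\ba\in\Lambda_n}$ of
$W_\ba$-invariant locally constant functions $f_\ba:C^{r(\ba)}\to\k$, with $f_\ba$ placed
in homological degree $d(\ba)-2r=-2\sum_j i_j$.

This space has a basis labelled by the multisets in $I\times\pi_0(C)$ of weight $n$.
Its dimension in homological degree $-d$ is therefore the finite number $b_\ell(n,d)$
defined by
\begin{equation}\label{eq:b}
\sum_{n,d}b_\ell(n,d)\,t^ny^d=\prod_{k\geq 1}\prod_{i\geq 0}(1-t^ky^{2i})^{-\ell}.
\end{equation}
So Proposition \ref{prop:curve} follows from Propositions \ref{prop:bound} and
\ref{prop:inj} below.

\subsection{Jordan types}
Let $D$ be the axis of a bidisc $V$. By (L2), the stack $M_n(D)$ classifies commuting
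pairs $(A,B)$ such that $B$ is nilpotent and the spectrum of $A$ lies in the disc $D$.
For a partition $\lambda=(1^{m_1}2^{m_2}\cdots)$ of $n$, let $M_\lambda(D)$ be the
locally closed substack where $B$ has Jordan type $\lambda$. We write $U_n(D)$ for the
open stratum, where $B$ is a single Jordan block.

\begin{lem}\label{lem:Jordan}\hfill
\begin{itemize}[leftmargin=8mm]
\item[$\mathrm{(a)}$] The stack $M_\lambda(D)$ is smooth of dimension $0$ and has the
cohomology of $\prod_k BGL_{m_k}$. In particular,
$H^\BM_{-\bullet}(U_n(D))=H^\bullet(U_n(D))=\k[h]$, where $h$ is the standard generator of
$H^2(B\CC^\times)$ for the group $\CC^\times$ of scalar automorphisms.
\item[$\mathrm{(b)}$] We have $U_n(D)\subset P_n(D)$. The restriction to $U_n(D)$ of the
class $\varpi^*\tau\cap\theta_{(n,i)}\in H^\BM_{-2i}(P_n(D))$ is $n\,h^i/i!$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Fix $B$ of type $\lambda$. Let $\zen$ be the algebra of matrices commuting with $B$,
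and $\Omega\subset\zen$ be the set of those with spectrum in $D$. Then
$M_\lambda(D)=\Omega\dq\zen^\times$. Both $\Omega$ and $\zen^\times$ are open in the
vector space $\zen$, so the quotient is smooth of dimension $0$. The set $\Omega$ is
star-shaped with respect to $0$, hence contractible. The group $\zen^\times$ is an
extension of $\prod_k GL_{m_k}$ by a unipotent group. This gives (a).

(b) If $B$ is a single block, then $\zen=\CC[B]$. So $A$ is a polynomial in $B$ and has
only one eigenvalue. In terms of \eqref{eq:P-local}, this says that
$U_n(D)=D\times N_n^\circ$, where
$N_n^\circ=(B\,\CC[B])\dq\CC[B]^\times$ is a smooth open substack of $N_n$. On
$V\times N_n^\circ$ we have
\[
\varpi^*\tau\cap[V\times N_n^\circ]=[D\times N_n^\circ].
\]
Finally, the scalars act on the rank $n$ bundle $\Ec_n$ with weight $1$, so
$\ch(\Ec_n)=n\,e^h$ on $U_n(D)$.
\end{proof}

\begin{prop}\label{prop:bound}
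We have $\dim H^\BM_{-d}(M_n(C))\leq b_\ell(n,d)$ for all $d\in\ZZ$.
\end{prop}

\begin{proof}
By (L1), the stack $M_n(C)$ is stratified by products of $\ell$ stacks of the form
$M_\lambda(D)$, one for each component $D$ of $C$. Like the nilpotent orbits, these
finitely many strata can be ordered so that each initial union is closed. By (BM2), (BM3)
and Lemma \ref{lem:Jordan}(a), the dimension in question is at most the coefficient of
$t^ny^d$ in
\[
\Bigl(\ \prod_{k\geq 1}\ \sum_{m\geq 0}t^{km}\sum_{j}\dim H^j(BGL_m)\,y^j\Bigr)^{\ell}.
\]
The monomial symmetric functions form a basis of $H^\bullet(BGL_m)$ labelled by multisets
of $m$ integers $i\geq 0$. So the $k$th factor is $\prod_{i\geq 0}(1-t^ky^{2i})^{-1}$, and
we obtain \eqref{eq:b}.
\end{proof}

\subsection{Separation of points}

\begin{prop}\label{prop:inj}
The map $\sigma_C$ is injective.
\end{prop}

\begin{proof}
Let $f=(f_\bb)_{\bb\in\Lambda_n}$ be nonzero. Among the words $\ba$ with $f_\ba\neq 0$,
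choose one with the largest number $r$ of letters, and write $a_j=(n_j,i_j)$. Since
$f_\ba$ is locally constant and $C$ has no isolated points, there are \emph{distinct}
$x_1,\dots,x_r\in C$ with $f_\ba(x_1,\dots,x_r)\neq 0$. Take small discs $D_j$ around the
$x_j$. By (L1), the product
\[
U=U_{n_1}(D_1)\times\dots\times U_{n_r}(D_r)
\]
is an open substack of $M_n(C)$. By Lemma \ref{lem:Jordan}(a), we have
$H^\BM_\bullet(U)=\k[h_1,\dots,h_r]$. We compute the restriction of $\sigma_C(f)$ to $U$,
term by term in \eqref{eq:sigma-Y}.

Let $\bb$ be a word with $f_\bb\neq 0$, with letters $b_l=(m_l,k_l)$ for
$1\leq l\leq r'$. We have $r'\leq r$. By Lemma \ref{lem:Jordan}(b), a point of
$v^{-1}(U)\subset\Gamma_\bb$ is a tuple
$(x'_1,\dots,x'_{r'};\ \Fc_1\oplus\dots\oplus\Fc_r)$ with $\Fc_j\in U_{n_j}(D_j)$ and
\[
\sum_{l=1}^{r'}m_l\,x'_l=\sum_{j=1}^r n_j\,\varpi(\Fc_j).
\]
The $r$ points $\varpi(\Fc_j)$ are distinct. So if $r'<r$, then $v^{-1}(U)$ is empty and
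$\bb$ contributes nothing.

If $r'=r$, then $x'_l=\varpi(\Fc_{w(l)})$ for a unique $w\in\Sen_r$, and
$m_l=n_{w(l)}$ for all $l$. So $v^{-1}(U)$ is a disjoint union of copies of $U$, one for
each $w$ with the latter property. The copy labelled by $w$ is the substack
$\prod_l U_{m_l}(D_{w(l)})$ of $\Gamma_\bb^\circ$. By \eqref{eq:zeta} and Lemma
\ref{lem:Jordan}(b), it contributes
\[
f_\bb(x_{w(1)},\dots,x_{w(r)})\ \prod_{l=1}^r\frac{m_l}{k_l!}\,h_{w(l)}^{k_l}.
\]
The monomial appearing here is $h_1^{i_1}\cdots h_r^{i_r}$ exactly when $k_l=i_{w(l)}$ for
all $l$, that is, when $\bb=\ba w$. Both words being non-decreasing, this means that
$\bb=\ba$ and $w\in W_\ba$. As $f_\ba$ is $W_\ba$-invariant, the coefficient of
$h_1^{i_1}\cdots h_r^{i_r}$ in $\sigma_C(f)|_U$ is
\[
|W_\ba|\cdot f_\ba(x_1,\dots,x_r)\cdot\prod_{j=1}^r\frac{n_j}{i_j!}\ \neq\ 0.
\qedhere
\]
\end{proof}

Proposition \ref{prop:curve} is proved.


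\section{From curves to the surface}\label{sec:end}

\subsection{Proof of Theorems \ref{thm:sheaf} and \ref{thm:PBW}}
Let $\Kc$ be a cone of $\wt\sigma$. By (BM4), it is bounded below and has constructible
cohomology sheaves. For a test curve $C$, let $\Kc_C$ be the $!$-restriction of $\Kc$ to
the locally closed subset $C^{(n)}\subset S^{(n)}$. Proposition \ref{prop:curve} says that
\begin{equation}\label{eq:vanish}
H^\bullet(C^{(n)},\Kc_C)=0\quad\text{for every test curve }C.
\end{equation}

We claim that $\Kc_C=0$. Let $\nu=\sum_j n_jx_j$ be a point of $C^{(n)}$, with the $x_j$
distinct. As the $D_j$ run over small discs around the $x_j$, the sets
$O=\prod_j D_j^{(n_j)}$ form a basis of neighborhoods of $\nu$ in $C^{(n)}$. The union
$C'=\bigsqcup_j D_j$ is again a test curve. It is open in $C$, so $\Kc_{C'}$ is the
restriction of $\Kc_C$. Since $O$ is open and closed in $(C')^{(n)}$, we get
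$H^\bullet(O,\Kc_C)=0$ from \eqref{eq:vanish} applied to $C'$. So the stalk of $\Kc_C$ at
$\nu$ vanishes, which proves the claim.

Every point $\nu\in S^{(n)}$ lies in $C^{(n)}$ for some test curve $C$, and $i_\nu^!\Kc$ is
the $!$-restriction of $\Kc_C$ to $\nu$. Hence $i_\nu^!\Kc=0$ for all $\nu$, and $\Kc=0$ by
Lemma \ref{lem:costalk}. This proves Theorem \ref{thm:sheaf}. Taking global cohomology, we
obtain Theorem \ref{thm:PBW}. \qed

\begin{rem}
For $S=\AAA^2$ the stack $M_n$ is the commuting variety of $\mathfrak{gl}_n$ modulo $GL_n$.
We have shown that
\[
\sum_{n,d}\dim H^\BM_{-d}(M_n)\,t^ny^d=
\prod_{k\geq 1}\prod_{i\geq 0}(1-t^ky^{2i-2})^{-1}.
\]
In \cite{KV} this formula is an input, obtained from the point count of \cite{FF} and the
purity theorem of \cite{D1}.
\end{rem}

\subsection{Proof of Theorem \ref{thm:env}}
Let $\Theta^n(S)$ be the length $n$ part of $\Theta(S)$. We first show that
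\begin{equation}\label{eq:kernel}
\Theta^n(S)=\operatorname{Ker}\bigl(H^\BM_\bullet(M_n)\lra
H^\BM_\bullet(M_n\setminus P_n)\bigr).
\end{equation}
The stack $M_n\setminus P_n$ is the preimage of the complement of the small diagonal in
$S^{(n)}$. So Theorem \ref{thm:sheaf} identifies the restriction map in \eqref{eq:kernel}
with the sum, over $\ba\in\Lambda_n$, of the maps
\[
H^\bullet(S^r)^{W_\ba}\lra H^\bullet(S^r\setminus S)^{W_\ba},
\]
where $S\subset S^r$ is the small diagonal. The summands with $r=1$ make up $\Theta^n(S)$
and are sent to zero. For $r\geq 2$, the kernel lies in the image of the Gysin map of
$S\subset S^r$. This map factors through the Gysin map of the diagonal
$\Delta\subset S^2$, which is $\gamma\mapsto(\gamma\times 1)\cup[\Delta]$ and vanishes by
assumption. This proves \eqref{eq:kernel}.

By Proposition \ref{prop:xi}(a), the commutator of two generators is
\[
[\theta_a(\gamma),\theta_b(\gamma')]=
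v_*\bigl(u^*(\gamma\times\gamma')\cap(\xi_{(a,b)}-\xi_{(b,a)})\bigr),
\]
where we identify $\Gamma_{(b,a)}$ with $\Gamma_{(a,b)}$. Let $n$ be the weight of the word
$(a,b)$. By Proposition \ref{prop:xi}(b), the difference $\xi_{(a,b)}-\xi_{(b,a)}$ vanishes on
$\Gamma^\circ_{(a,b)}=v^{-1}(M_n\setminus P_n)$. So the commutator lies in $\Theta(S)$ by
\eqref{eq:kernel}.

We now use, for the first time, that $R(S)$ is an associative algebra
\cite[thm.~4.4.2]{KV}, as the statement presupposes. The inclusion of the Lie subalgebra
$\Theta(S)$ extends to a homomorphism of graded algebras $\varphi:U(\Theta(S))\to R(S)$. For
any graded Lie algebra $\mathfrak{g}$ in characteristic $0$, the symmetrization map
$\Sym(\mathfrak{g})\to U(\mathfrak{g})$ is bijective \cite[app.~B]{Q}. For
$\mathfrak{g}=\Theta(S)$, its composite with $\varphi$ is $\sigma$. So $\varphi$ is an
isomorphism by Theorem \ref{thm:PBW}. \qed


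\begin{thebibliography}{MMSV}

\bibitem[Ba]{Ba} V. Baranovsky, The variety of pairs of commuting nilpotent matrices is
irreducible, \emph{Transform. Groups} {\bf 6} (2001), 3--8.

\bibitem[BL]{BL} J. Bernstein, V. Lunts, \emph{Equivariant sheaves and functors}, Lecture
Notes in Math. {\bf 1578}, Springer, 1994.

\bibitem[CM]{CM} M. A. de Cataldo, L. Migliorini, The Douady space of a complex surface,
\emph{Adv. Math.} {\bf 151} (2000), 283--312.

\bibitem[D1]{D1} B. Davison, The integrality conjecture and the cohomology of
preprojective stacks, \emph{J. Reine Angew. Math.} {\bf 804} (2023), 105--154.

\bibitem[D2]{D2} B. Davison, Nonabelian Hodge theory for stacks and a stacky P=W
conjecture, arXiv:2112.10830.

\bibitem[DHS]{DHS} B. Davison, L. Hennecart, S. Schlegel Mejia, BPS Lie algebras for
totally negative 2-Calabi--Yau categories and nonabelian Hodge theory for stacks,
arXiv:2212.07668.

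\bibitem[DM]{DM} B. Davison, S. Meinhardt, Cohomological Donaldson--Thomas theory of a
quiver with potential and quantum enveloping algebras, \emph{Invent. Math.} {\bf 221}
(2020), 777--871.

\bibitem[FF]{FF} W. Feit, N. J. Fine, Pairs of commuting matrices over a finite field,
\emph{Duke Math. J.} {\bf 27} (1960), 91--94.

\bibitem[Gr]{Gr} I. Grojnowski, Instantons and affine algebras I: the Hilbert scheme and
vertex operators, \emph{Math. Res. Lett.} {\bf 3} (1996), 275--291.

\bibitem[He]{He} L. Hennecart, Commutativity of nilpotent cohomological Hall algebras of
$\mathbf{A}^2$, arXiv:2607.06512.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves},
2nd ed., Cambridge Univ. Press, 2010.

\bibitem[KV]{KV} M. Kapranov, E. Vasserot, The cohomological Hall algebra of a surface and
factorization cohomology, \emph{J. Eur. Math. Soc.} {\bf 25} (2023), 4221--4289;
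arXiv:1901.07641.

\bibitem[KS]{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[MMSV]{MMSV} A. Mellit, A. Minets, O. Schiffmann, E. Vasserot, Coherent sheaves on
surfaces, COHAs and deformed $W_{1+\infty}$-algebras, arXiv:2311.13415.

\bibitem[Na]{Na} H. Nakajima, \emph{Lectures on Hilbert schemes of points on surfaces},
Univ. Lecture Ser. {\bf 18}, Amer. Math. Soc., 1999.

\bibitem[Q]{Q} D. Quillen, Rational homotopy theory, \emph{Ann. of Math.} {\bf 90} (1969),
205--295.

\bibitem[SV]{SV} O. Schiffmann, E. Vasserot, On cohomological Hall algebras of quivers:
generators, \emph{J. Reine Angew. Math.} {\bf 760} (2020), 59--132.

\end{thebibliography}

\end{document}
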